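\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}

\newcommand{\CC}{\mathbb C}\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Se}{\mathbb S}
\newcommand{\Ac}{\mathcal A}\newcommand{\Bc}{\mathcal B}
\newcommand{\Cc}{\mathcal C}\newcommand{\Dc}{\mathcal D}
\newcommand{\Ec}{\mathcal E}\newcommand{\Fc}{\mathcal F}
\newcommand{\Gc}{\mathcal G}\newcommand{\Hc}{\mathcal H}
\newcommand{\Kc}{\mathcal K}\newcommand{\Lc}{\mathcal L}
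\newcommand{\Mc}{\mathcal M}\newcommand{\Nc}{\mathcal N}
\newcommand{\Oc}{\mathcal O}\newcommand{\Qc}{\mathcal Q}
\newcommand{\Tc}{\mathcal T}\newcommand{\Uc}{\mathcal U}
\newcommand{\Vc}{\mathcal V}\newcommand{\Wc}{\mathcal W}
\newcommand{\sfB}{\mathsf B}\newcommand{\sfE}{\mathsf E}
\newcommand{\sfG}{\mathsf G}\newcommand{\sfH}{\mathsf H}
\newcommand{\sfM}{\mathsf M}\newcommand{\sfQ}{\mathsf Q}
\newcommand{\sfR}{\mathsf R}\newcommand{\sfS}{\mathsf S}
\newcommand{\sfU}{\mathsf U}\newcommand{\sfX}{\mathsf X}
\newcommand{\sfY}{\mathsf Y}\newcommand{\sfZ}{\mathsf Z}
\newcommand{\wt}{\widetilde}
\newcommand{\Ku}{\mathcal Ku}
\newcommand{\tKu}{\widetilde{\mathcal Ku}}
\newcommand{\perf}{\mathrm{perf}}\newcommand{\sg}{\mathrm{sg}}
\newcommand{\Dgr}{D^b_{\mathrm{gr}}}
\newcommand{\sEnd}{\mathcal End}
\DeclareMathOperator{\Gr}{Gr}\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\RHom}{RHom}
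\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\HH}{HH}\DeclareMathOperator{\id}{id}

\title[Gushel--Mukai varieties with simple singularities]{Categorical resolutions of Gushel--Mukai varieties with simple singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We describe the categorical resolution of the Kuznetsov component for singular Gushel--Mukai varieties of dimensions three to six, ordinary or special, with no generality assumption. For every variety with one node, it is the Clifford category of a quadric fibration over $\PP^2$. For every fourfold or sixfold with any positive number of nodes, it is the derived category of a twisted $K3$ surface of degree two. This remains true for arbitrary simple singularities, for a resolution which we characterize uniquely through its kernel. Conversely, no other singular fourfold or sixfold has a Kuznetsov component resolved by a twisted $K3$ surface. In odd dimension the same description holds with an orbifold plane in place of the $K3$ surface, except for threefolds whose Grassmannian linear section is singular, where we prove that it fails.
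\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $V$ be a vector space of dimension five, and let $L\subset\wedge^2V$ be a subspace of codimension $c\le3$ such that $\sfM=\Gr(2,V)\cap\PP(L)$ has dimension $6-c$. A quadratic form $q$ on $L$ defines a divisor and a double cover
\begin{equation*}
\sfX=\{q=0\}\subset\sfM,\qquad\qquad \sfX=\{t^2+q=0\}\longrightarrow\sfM,
\end{equation*}
of dimension $n=5-c$ and $n=6-c$. When it is integral of this dimension, $\sfX$ is called an \emph{ordinary}, respectively \emph{special}, Gushel--Mukai (GM) variety; see \cite[Section 2]{DK1}. In both cases we call $\sfM$ the \emph{hull} of $\sfX$.

Suppose that $3\le n\le6$ and put $r=n-2$. Let $\sfH$ be the Pl\"ucker class and $\Uc$ the tautological bundle. The Kuznetsov component is defined by
\begin{equation}\label{eq:ku}
D^b(\sfX)=\langle\Ku(\sfX),\Ec\rangle,\qquad
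\Ec=\bigl\langle\Oc,\Uc^\vee,\ldots,\Oc((r-1)\sfH),\Uc^\vee((r-1)\sfH)\bigr\rangle .
\end{equation}
For smooth $\sfX$, Kuznetsov and Perry \cite{KP2} showed that it is a $K3$ category if $n$ is even, and an Enriques category if $n$ is odd. For a very general fourfold it is not the derived category of a surface. This paper concerns the surfaces that appear when $\sfX$ becomes singular.

\subsection*{Derived categories of nodal GM varieties}
The model is Kuznetsov's theorem that the Kuznetsov component of a cubic fourfold with one node is resolved by a $K3$ surface \cite{Ku3}, extended to one $A_2$ point by Fietz \cite{Fi}. The resolution is found inside a blowup, by the method of \cite{Ku2}.

By a \emph{double point} we mean a hypersurface singularity of multiplicity two. Let $\varphi:\wt\sfX\to\sfX$ be the blowup of a finite set $\Sigma$ of double points of a GM variety, with exceptional divisor $\sfE$. There is a decomposition
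\begin{equation}\label{eq:tku}
D^b(\wt\sfX)=\bigl\langle\Oc_\sfE(r\sfE),\ldots,\Oc_\sfE(\sfE),\ \tKu_\Sigma(\sfX),\ \varphi^*\Ec\bigr\rangle,
\end{equation}
in which each sheaf on $\sfE$ stands for its summands over the points of $\Sigma$. If $\sfX$ is nodal and $\Sigma$ is the set of all nodes, the residual category is a categorical resolution $\tKu(\sfX)$ of $\Ku(\sfX)$.

Grzelakowski, Rampazzo and Zhang \cite[Theorem 1]{GRZ} identified $\tKu(\sfX)$ with the Clifford category of a quadric fibration over $\PP^2$, and hence with a twisted $K3$ surface when $n=4$. They assume that $\sfX$ is ordinary, so that $n\le5$, that it has a single node, and that it is general in the sense of \cite[Assumption 2.7]{GRZ}. In particular, they require the scheme of lines through the node and the discriminant of the fibration to be smooth. The special case is left open in \cite[Remark 2.10]{GRZ}.

\subsection*{Main results}
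We remove all of these restrictions. If the hull is smooth, every singular point $x\in\sfX$ determines a quadratic bundle of rank $n$ on $\PP^2$. Let $\Delta_x$ be its discriminant, let $\Cc=\Cc_0\oplus\Cc_1$ be its Clifford algebra, and let $\Dgr(\PP^2,\Cc)$ be the derived category of coherent $\ZZ/2$-graded $\Cc$-modules.

\begin{introtheorem}[Theorem~\ref{thm:clifford}]\label{intro:clifford}
Let $\sfX$ be a GM variety of dimension $3\le n\le6$, ordinary or special. If $\sfX$ is one-nodal, then its hull is smooth and
\begin{equation*}
\tKu(\sfX)\simeq D^b(\PP^2,\Cc_0).
\end{equation*}
More generally, $\tKu_{\{x\}}(\sfX)\simeq\Dgr(\PP^2,\Cc)$ whenever the hull is smooth and $x$ is a double point, whatever the other singularities are.
\end{introtheorem}

With several nodes, this Clifford category is still singular, and the other nodes may lie on the flopped curves. To treat this case we characterize $\tKu(\sfX)$ without reference to a blowup. We call a categorical resolution $\pi_*:\Dc\to\Tc$ a \emph{Du Val resolution} if $\pi_*$ is a Verdier localization and its kernel has a bounded t-structure whose heart is preserved by $\Se_\Dc[-2]$ and is the module category of a finite-dimensional algebra. Here $\Se_\Dc$ is the Serre functor. The model is the minimal resolution of a surface with Du Val singularities. We prove that such a resolution is unique (Theorem~\ref{thm:unique}).

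A \emph{simple sextic} is a reduced plane sextic with at most simple, that is $ADE$, singularities. If $\Delta_x$ is simple, the double plane branched along it has Du Val singularities. Let $\sfS_x$ be its minimal resolution, a quasi-polarized $K3$ surface of degree two. Let $\mathscr S_x$ be its canonical smooth Deligne--Mumford stack, and $\iota$ the covering involution. The following is our main theorem.

\begin{introtheorem}[Theorem~\ref{thm:main}]\label{intro:main}
Let $\sfX$ be a singular GM variety of dimension $3\le n\le6$, ordinary or special, with only simple singularities. If $n=3$, assume that the hull is smooth. Then $\Ku(\sfX)$ has a unique Du Val resolution $\tKu(\sfX)$. If $\sfX$ is nodal, it is the residual category of the blowup of all the nodes. For every singular point $x$, the curve $\Delta_x$ is a simple sextic and
\begin{equation*}
\tKu(\sfX)\simeq
\begin{cases}
D^b(\sfS_x,\alpha_x)&\text{if }n=4,6,\\
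D^b([\mathscr S_x/\iota],\alpha_x)&\text{if }n=3,5,
\end{cases}
\end{equation*}
where $\alpha_x$ is the Brauer class defined by the Clifford algebra.
\end{introtheorem}

Neither hypothesis can be weakened.

\begin{introtheorem}[Theorem~\ref{thm:sharp}]\label{intro:sharp}
Let $\sfX$ be any singular GM variety of dimension $3\le n\le6$. Then $\Ku(\sfX)$ has a Du Val resolution with $\Se^2\simeq[4]$ if and only if $\sfX$ has simple singularities and smooth hull. If $n$ is even, then $\Ku(\sfX)$ has a categorical resolution of any kind by a twisted projective $K3$ surface if and only if $\sfX$ has simple singularities.
\end{introtheorem}

In particular, the conclusion of Theorem~\ref{intro:main} fails for nodal threefolds with singular hull. We do not describe their resolved Kuznetsov components.

The proof of Theorem~\ref{intro:clifford} follows the strategy and the mutations of \cite{GRZ}, and uses the flop of Kuznetsov and Prokhorov \cite{KPr}. The difference is that we realize the flop equivalence on the Grassmannian by tilting bundles, as in \cite{VdB}, so that it survives base change. Quadric fibrations with fibers of corank two were related to twisted sheaves in \cite{Xie,CO}. Proposition~\ref{prop:kernel} extends to all double points the description of the kernel given in \cite{CGL,KS} for nodes and in \cite{Fi} for $A_2$ points.

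Section~\ref{sec:duval} draws on representation theory. Kalck and Yang \cite{KY} proved that the singularity category of a simple singularity determines the relative singularity category of its Auslander algebra, and Booth \cite{Bo} described such categories by truncation. Theorem~\ref{thm:unique} is a global statement in this spirit. Its proof adapts the fundamental domains of Amiot \cite{Am} and Iyama--Yang \cite{IY}, and Proposition~\ref{prop:compose} uses the idea of Jin's reduction of simple-minded collections \cite{Ji}.

\subsection*{Applications}
Uniqueness has three immediate uses, recorded in Corollary~\ref{cor:applications}. In even dimension, the twisted $K3$ surfaces attached to the different singular points of $\sfX$ are derived equivalent. The category $\Ku(\sfX)$ itself is then the quotient of $D^b(\sfS_x,\alpha_x)$ by a configuration of spherical objects with the Dynkin type of the singularities of $\sfX$. In every dimension, equivalences between Kuznetsov components lift to their resolutions.

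\subsection*{Notations \& conventions}
The base field is $\CC$. Triangulated categories come with dg enhancements, and functors between them are dg functors. Pullbacks and pushforwards of complexes are derived. We write $\Hom^i(F,G)=\Hom(F,G[i])$, and the fiber of a morphism is its cone shifted by $[-1]$. Projective bundles parametrize lines, and we omit pullbacks of vector bundles from the notation. An abelian category is \emph{finite} if it is equivalent to the category of finite-dimensional modules over a finite-dimensional algebra.

\section{The quadric fibration of a singular point}\label{sec:geometry}

Put $\sfG=\Gr(2,V)$. In this section we also allow ordinary GM surfaces, which have $c=3$.

\subsection{The hull}

\begin{lemma}\label{lem:hull}
The hull $\sfM$ is singular if and only if $L^\perp\subset\wedge^2V^\vee$ contains a form of rank two. It is smooth if $n\ge4$ and $\sfX$ has isolated singularities, and also if $n=3$ and $\sfX$ is one-nodal.
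\end{lemma}
\begin{proof}
A point $[U]\in\sfM$ is singular exactly when $U\subset\ker\omega$ for some nonzero $\omega\in L^\perp$, and such a form has rank two. Conversely, let $\omega\in L^\perp$ have rank two. It vanishes together with its differential along the plane $\Pi=\Gr(2,\ker\omega)$. The other $c-1\le2$ linear equations have a common zero on $\Pi$, so $\sfM$ is singular.

In this situation $\omega$ is one of the equations of the complete intersection $\sfX$ in $\sfG$, or in the total space of $\Oc_\sfG(\sfH)$. The singular scheme of $\sfX$ therefore contains the scheme-theoretic preimage of $\Pi$. This preimage is the zero scheme of a quadratic form on a projective space of dimension at least $n-2$. It has positive dimension if $n\ge4$, and length at least two if $n=3$. The singular scheme of a node is a reduced point.
\end{proof}

\subsection{Projection from the singular point}
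For the rest of this section the hull is smooth, and $x\in\sfX$ is a singular point lying over $[V_2]\in\sfM$. In both the ordinary and the special case, $q|_\sfM$ vanishes to order at least two at $[V_2]$. Since $\sfM$ is cut out in $\PP(L)$ by the Pl\"ucker quadrics, we may add one of them to $q$ and assume that $\wedge^2V_2\subset\ker q$.

\begin{notation}\label{not:projection}
Put $W=V/V_2$, $A=\wedge^2V/\wedge^2V_2$ and $\overline L=L/\wedge^2V_2$. Let $\hat q$ be the form $q$ on $\overline L$ if $\sfX$ is ordinary, and the form $t^2+q$ on $\CC\oplus\overline L$ if $\sfX$ is special. Let $\sfQ$ be the projective quadric $\hat q=0$, and $g:\sfQ\to\PP(A)$ the natural finite morphism.

Let $\sfB=\Gr(2,W)\simeq\PP^2$, with tautological bundle $\Vc$ and hyperplane class $\zeta$. It parametrizes the four-dimensional subspaces $V_2\subset V_4\subset V$. Let $\Gc\subset A\otimes\Oc_\sfB$ be the bundle with fibers $\wedge^2V_4/\wedge^2V_2$, so that
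\begin{equation}\label{eq:G}
0\to V_2\otimes\Vc\to\Gc\to\Oc(-\zeta)\to0 .
\end{equation}
Put $\wt\sfG=\Bl_{[V_2]}\sfG$, with exceptional divisor $\sfE$, and $\sfG^+=\PP_\sfB(\Gc)$. Let $\pi:\wt\sfG\to\PP(A)$ and $\rho:\sfG^+\to\PP(A)$ be the natural maps, and $h$ the hyperplane class of $\PP(A)$.
\end{notation}

We use the following description of these maps from \cite[Theorem 2.2 and Proposition 2.10]{KPr}; see also \cite[Section 2]{GRZ}.

\begin{lemma}\label{lem:flop}
The maps $\pi$ and $\rho$ have the same image $\overline\sfG$. They are isomorphisms over the complement of the Segre threefold $\sfZ=\PP(V_2)\times\PP(W)\subset\overline\sfG$, and $\PP^1$-bundles over $\sfZ$. The nontrivial fibers of $\pi$ are the strict transforms of the lines through $[V_2]$, and those of $\rho$ map isomorphically to lines in $\sfB$. On $\wt\sfG$ one has $h=\sfH-\sfE$, and both canonical classes are $-5h$.
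\end{lemma}

The map $\Uc\to W\otimes\Oc$ vanishes at $[V_2]$, so it induces $\Uc(\sfE)\to W\otimes\Oc$ on $\wt\sfG$. This has rank two away from $\pi^{-1}(\sfZ)$, and it identifies
\begin{equation}\label{eq:UV}
\Uc(\sfE)\simeq\Vc\qquad\text{over }\overline\sfG\setminus\sfZ .
\end{equation}
We define
\begin{equation*}
\wt\sfX=\wt\sfG\times_{\PP(A)}\sfQ,\qquad \sfR=\sfG^+\times_{\PP(A)}\sfQ .
\end{equation*}

\begin{lemma}\label{lem:basechange}
Both fiber products are Tor-independent, and both are Gorenstein of dimension $n$ with canonical class $-rh$. The scheme $\sfR$ is the divisor $\hat q=0$ in $\PP_\sfB(\Fc)$, where $\Fc$ is a bundle of rank $n$ with $\det\Fc=\Oc(-3\zeta)$. If $x$ is a double point, then $\wt\sfX=\Bl_x\sfX$.
\end{lemma}
\begin{proof}
A nonzero alternating form vanishing on some $V_4$ has rank two. By Lemma~\ref{lem:hull}, the map $\Gc\to(A/\overline L)\otimes\Oc_\sfB$ is therefore surjective. Let $\Gc_L$ be its kernel. Put $\Fc=\Gc_L$ in the ordinary case and $\Fc=\Oc\oplus\Gc_L$ in the special case. The rank and the determinant follow from \eqref{eq:G}.

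The preimages of $\PP(\overline L)$ in $\wt\sfG$ and $\sfG^+$ are $\Bl_{[V_2]}\sfM$ and $\PP_\sfB(\Gc_L)$. Both are smooth and irreducible of codimension $c$. As $\sfM$ is smooth of degree five, it is not a cone, so they share a nonempty open subset over $\overline\sfG\setminus\sfZ$. Hence $q$ is nonzero on both. Finally, $\sfQ$ is either the divisor $q=0$ in $\PP(\overline L)$ or a flat double cover of $\PP(\overline L)$. This proves Tor-independence, and adjunction gives the canonical classes.

Let $f$ be the local equation $q|_\sfM$, and $e$ a local equation of the exceptional divisor of $\Bl_{[V_2]}\sfM$. Then $\wt\sfX$ is given by $f/e^2=0$, or by $(t/e)^2+f/e^2=0$. For a double point these are the equations of the blowup.
\end{proof}

Write $\psi:\sfR\to\sfB$ for the projection, which need not be flat. The \emph{discriminant} $\Delta_x\subset\sfB$ is the zero scheme of $\det(\hat q|_\Fc)\in H^0(\Oc(6\zeta))$.

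\begin{lemma}\label{lem:double}
If $n\ge3$ and $\Delta_x\ne\sfB$, then $x$ is a double point.
\end{lemma}
\begin{proof}
Otherwise $\sfX$ is ordinary, and $q$ vanishes on the tangent space $\overline L\cap(V_2\otimes W)$ of $\sfM$. By \eqref{eq:G}, it then vanishes on a hyperplane in each fiber of $\Fc$. So its rank is at most $2<n$ everywhere.
\end{proof}

\subsection{The discriminant}
We detect the singularities of $\Delta_x$ by Hodge theory. Call a scheme of finite type \emph{negligible} if the Hodge numbers $h^{p,q}$ of all its compactly supported cohomology groups vanish for $|p-q|\ge2$. If two among a scheme, a closed subscheme and its complement are negligible, so is the third. Curves are negligible. A surface is negligible exactly when its components have geometric genus zero.

\begin{proposition}\label{prop:hodge}
Let $n$ be even. Then $\Delta_x$ is a simple sextic if and only if $\sfX$ is not negligible.
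\end{proposition}
\begin{proof}
Consider a family of quadrics of constant rank $s$ over a smooth negligible base. The vertices form a projective bundle, and their complement is an affine bundle over a smooth quadric bundle. By the Leray decomposition for the latter, the family fails to be negligible exactly when $s$ is even and positive and the discriminant double cover of the base is not negligible. After stratifying the base, we see that every family of quadrics or linear spaces over a curve is negligible.

This applies to the fiber of $\wt\sfX\to\sfX$ over $x$, and to $g^{-1}(\sfZ)\to\PP(V_2)$. So the $\PP^1$-bundles over $g^{-1}(\sfZ)$ in $\wt\sfX$ and $\sfR$ are negligible, and their complements are isomorphic. Thus $\sfX$ is negligible if and only if $\sfR$ is. We may also discard the part of $\sfR$ over any curve in $\sfB$. It follows that $\sfX$ is not negligible exactly when the generic rank $s$ of $\hat q|_\Fc$ is even and the surface $z^2=\delta$ has $p_g>0$, where $\delta$ is the discriminant of the nondegenerate part of the form.

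Suppose that $s<n$. The kernel $\Nc$ of $\hat q|_\Fc$ is a nonzero subsheaf of $\Gc$. By \eqref{eq:G}, the bundle $\Gc$ is an extension of stable bundles of negative slope, so $\deg\Nc<0$. Hence $\deg\delta=-2\deg(\Fc/\Nc)\le4$, and $p_g=0$. If $s=n$ and $\Delta_x$ is not reduced, removing a square factor from $\delta$ gives the same conclusion. If $\Delta_x$ is a reduced sextic, the double plane is normal and Gorenstein with trivial dualizing sheaf. It has $p_g>0$ if and only if its singularities are Du Val, that is, if and only if $\Delta_x$ is simple.
\end{proof}

\begin{corollary}\label{cor:simple}
If $\sfX$ has only simple singularities, then $\Delta_x$ is a simple sextic.
\end{corollary}
\begin{proof}
The ordinary and the special variety defined by $(L,q)$ have the same discriminant, and their local equations differ by a square. So we may assume that $n=2m$.

Adding a small multiple of a general form to $q$ smooths $\sfX$, and a smooth GM variety of dimension $2m$ has $h^{m+1,m-1}=1$ \cite[Proposition 3.1]{DK2}. There is an exact sequence of mixed Hodge structures $H^n(\sfX)\to H^n_{\lim}\to H^n_{\mathrm{van}}$, and the vanishing cohomology of a simple singularity of dimension $2m$ has type $(m,m)$ \cite{St}. Hence $\operatorname{gr}_F^{m+1}H^n(\sfX)\ne0$. The weights of $H^n(\sfX)$ are at most $2m$, so $\sfX$ is not negligible.
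\end{proof}

\section{A partial resolution of the Kuznetsov component}\label{sec:partial}

From now on $3\le n\le6$.

\subsection{A reminder on categorical resolutions}\label{ss:reminder}
For a triangulated category $\Tc$, let $\Tc^\perf$ consist of the objects $P$ such that $\RHom(P,T)$ is bounded for all $T\in\Tc$. Put $\Tc^\sg=\Tc/\Tc^\perf$. All the categories $\Tc$ that we resolve are assumed to satisfy the following condition.
\begin{equation}\label{eq:standing}
\parbox{0.8\textwidth}{The spaces $\Hom(T,T')$ are finite-dimensional, and $T\mapsto\RHom(-,T)$ is a fully faithful functor from $\Tc$ to dg modules over $\Tc^\perf$.}
\end{equation}

The basic example is the right orthogonal $\Tc$ to an exceptional collection of perfect complexes on a Gorenstein projective scheme $\sfY$. Then $\Tc^\perf=\Tc\cap\Perf(\sfY)$, and $\Tc^\sg$ is the singularity category of $\sfY$ \cite[Section 1]{Or1}. Mutations through the collection preserve perfect complexes. So $\Tc^\perf$ compactly generates the orthogonal to the collection in $D_{\mathrm{qc}}(\sfY)$, and this gives \eqref{eq:standing}.

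A \emph{categorical resolution} of $\Tc$ is a smooth and proper idempotent complete category $\Dc$ with functors $\pi_*:\Dc\to\Tc$ and $\pi^*:\Tc^\perf\to\Dc$, such that $\pi^*$ is left adjoint to $\pi_*$ and the unit $\id\to\pi_*\pi^*$ is invertible; compare \cite{Ku2}. We use the following standard criterion twice.

\begin{lemma}\label{lem:localization}
Let $f_*:\Dc^-\to\Tc^-$ be a functor between full triangulated subcategories of bounded above derived categories. Suppose that it preserves bounded complexes and has a fully faithful left adjoint $f^*$. Suppose also that, for $T$ bounded and $m\gg0$, the truncation $\tau^{<-m}f^*T$ lies in $\Dc^-$ and is killed by $f_*$. Then $f_*$ is a Verdier localization on bounded complexes.
\end{lemma}
\begin{proof}
The bounded complex $T_m=\tau^{\ge-m}f^*T$ satisfies $f_*T_m\simeq T$. Let $F,G$ be bounded, put $T=f_*F$, and let $u:T\to f_*G$. For $m\gg0$, the counit $f^*T\to F$ and the adjoint $f^*T\to G$ of $u$ factor through $T_m$. The roof $F\leftarrow T_m\to G$ maps to $u$. So the functor induced on the quotient by $\ker f_*$ is essentially surjective and full. A full exact functor that kills no nonzero object is faithful.
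\end{proof}

\subsection{Blowing up double points}
In this subsection the hull is arbitrary. The bundles $\Oc(j\sfH),\Uc^\vee(j\sfH)$ with $0\le j\le4$ form an exceptional collection on $\sfG$ (see \cite{KP2}). The Koszul complex resolves the direct image of $\Oc_\sfX$ on $\sfG$ by one copy of $\Oc$ and copies of $\Oc(-k\sfH)$ with $1\le k\le5-r$. Hence the collection $\Ec$ in \eqref{eq:ku} is exceptional, regardless of the singularities of $\sfX$.

Let $\varphi:\wt\sfX\to\sfX$ be the blowup of a finite set $\Sigma$ of double points, and put $h=\sfH-\sfE$. The canonical class of $\wt\sfX$ is $-rh$. The divisor $\sfE$ is a disjoint union of quadrics $\sfE_y\subset\PP^n$, possibly singular or nonreduced, with hyperplane class $h=-\sfE$. Locally $\wt\sfX$ is a divisor of class $-2\sfE$ in the blowup of a smooth $(n+1)$-fold at a point, which gives
\begin{equation}\label{eq:push}
\varphi_*\Oc(k\sfE)\simeq\Oc_\sfX\qquad(0\le k\le r).
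\end{equation}
For $F\in D^-(\wt\sfX)$, the resolution of $\Oc_\sfE(kh)$ by $\Oc(-(k+1)\sfE)\to\Oc(-k\sfE)$ shows that
\begin{equation}\label{eq:orth}
\RHom(\Oc_\sfE(kh),F)=0\iff\varphi_*F(k\sfE)\xrightarrow{\ \sim\ }\varphi_*F((k+1)\sfE).
\end{equation}
By \eqref{eq:push}, this holds for $0\le k<r$ whenever $F$ is a pullback. Moreover, $\Oc_\sfE(-kh)$ is acyclic for $1\le k\le r$. Therefore
\begin{equation}\label{eq:collection}
\varphi^*\Ec,\ \Oc_\sfE,\ \Oc_\sfE(h),\ \ldots,\ \Oc_\sfE((r-1)h)
\end{equation}
is an exceptional collection of perfect complexes, once each sheaf on $\sfE$ is split into its summands. We define $\tKu_\Sigma(\sfX)$ as its right orthogonal. By Serre duality this agrees with \eqref{eq:tku}. The functors $\varphi_*:\tKu_\Sigma(\sfX)\to\Ku(\sfX)$ and $\varphi^*:\Ku(\sfX)^\perf\to\tKu_\Sigma(\sfX)^\perf$ are adjoint, and $\varphi_*\varphi^*\simeq\id$.

\begin{proposition}\label{prop:kernel}
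The functor $\varphi_*:\tKu_\Sigma(\sfX)\to\Ku(\sfX)$ is a Verdier localization. The standard t-structure restricts to its kernel, and the heart $\Hc_\Sigma$ is finite. There is an involution $K\mapsto K^+$ of $\Hc_\Sigma$ such that
\begin{equation*}
\RHom(K,P)^\vee\simeq\RHom(P,K^+[2])
\end{equation*}
functorially in $P\in\tKu_\Sigma(\sfX)^\perf$.
\end{proposition}
\begin{proof}
By \eqref{eq:orth}, the kernel consists of the bounded complexes $F$ with
\begin{equation}\label{eq:ulrich}
\varphi_*F(k\sfE)=0\qquad(0\le k\le r).
\end{equation}
Let $\Hc_\Sigma$ be the category of coherent sheaves satisfying \eqref{eq:ulrich}. For $y\in\Sigma$, choose $n$ local functions vanishing at $y$ whose linear parts have no common zero on $\sfE_y$. Over a small affine neighborhood $\sfU$ of $y$, they define a finite morphism $\gamma:\varphi^{-1}(\sfU)\to\sfU\times\PP^{r+1}$ with $\gamma^*\Oc(1)=\Oc(-\sfE)$. For $F\in D^-(\wt\sfX)$, Beilinson's decomposition of $\PP^{r+1}$ gives a triangle
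\begin{equation*}
F'\to\gamma_*F\to C\boxtimes\Oc(-1),
\end{equation*}
where $F'$ is built from external products of the complexes in \eqref{eq:ulrich} with vector bundles. Thus \eqref{eq:ulrich} holds over $\sfU$ exactly when $\gamma_*F$ has the form $C\boxtimes\Oc(-1)$. Since $\gamma_*$ is exact, $F$ satisfies \eqref{eq:ulrich} if and only if all its cohomology sheaves do. So the t-structure restricts.

Now take $F=\varphi^*T$ with $T\in\Ku(\sfX)$. By \eqref{eq:push}, the complex $F'$ is bounded. Hence the cohomology sheaves of $F$ in very negative degrees lie in $\Hc_\Sigma$, and $\tau^{<-m}F$ satisfies \eqref{eq:ulrich} for $m\gg0$. Lemma~\ref{lem:localization}, applied to the bounded above orthogonals of \eqref{eq:collection} and $\Ec$, shows that $\varphi_*$ is a localization.

Let $K\in\Hc_\Sigma$. Since $\gamma_*K=C\boxtimes\Oc(-1)$, the sheaf $K$ is a quotient of some $\Oc(\sfE)^{\oplus a}$ over $\sfU$. As $K$ has no sections over $\sfU$, it is a quotient of $\Oc_\sfE(\sfE)^{\oplus a}$. So $K$ is a sheaf on $\sfE$, and \eqref{eq:ulrich} says that $K(h)$ is an Ulrich sheaf. Equivalently, over each $y$ it has a functorial resolution
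\begin{equation*}
0\to N_1\otimes\Oc_{\PP^n}(-2)\to N_0\otimes\Oc_{\PP^n}(-1)\to K\to0,
\end{equation*}
which extends uniquely to a linear matrix factorization of the equation of $\sfE_y$. Such factorizations are the finite-dimensional $\ZZ/2$-graded modules over the Clifford algebra of that equation; see \cite{BEH}. Hence $\Hc_\Sigma$ is finite.

Let $K\mapsto K'$ be the involution exchanging $N_0$ and $N_1$, and let $K\mapsto K^+$ be its $r$-th power. The periodic complex of the factorization gives exact sequences
\begin{equation*}
0\to K'\to N_0\otimes\Oc_{\sfE_y}\to K(h)\to0 .
\end{equation*}
Splicing $r$ twists of such sequences gives a morphism $K^+(rh)\to K[r]$ whose cone is generated by the sheaves $\Oc_{\sfE_y}(kh)$ with $0\le k<r$. By Serre duality,
\begin{equation*}
\RHom(P,K^+)^\vee\simeq\RHom(K^+(rh),P)[n]\simeq\RHom(K,P)[n-r].
\end{equation*}
Since $n-r=2$, this is the last assertion.
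\end{proof}

\subsection{Tilting bundles across the flop}
Now let the hull be smooth and let $\Sigma=\{x\}$. We use Notation~\ref{not:projection}.

\begin{proposition}\label{prop:tilting}
There is an equivalence $\Phi:D^b(\wt\sfX)\to D^b(\sfR)$ which commutes with twisting by $\Oc(h)$ and sends $\Oc$, $\Uc^\vee(-\sfE)$, $\Oc(h-\sfE)$ to $\Oc$, $\Vc^\vee$, $\Oc(\zeta)$.
\end{proposition}
\begin{proof}
Consider the bundles
\begin{equation*}
\Wc=\Oc\oplus\Uc^\vee(-\sfE)\oplus\Oc(h-\sfE)\ \text{ on }\wt\sfG,\qquad
\Wc^+=\Oc\oplus\Vc^\vee\oplus\Oc(\zeta)\ \text{ on }\sfG^+ .
\end{equation*}
In each, the last summand is the determinant of the middle one. By \eqref{eq:UV} they agree, summand by summand, outside subsets of codimension two. So $\pi_*\sEnd(\Wc)$ and $\rho_*\sEnd(\Wc^+)$ have the same sheaf of algebras $\Lambda$ in degree zero, with the same three idempotents. On a nontrivial fiber, $\Wc$ is a sum of copies of $\Oc$ and $\Oc(-1)$, and $\Wc^+$ is a sum of copies of $\Oc$ and $\Oc(1)$. Since the fibers have dimension at most one, both endomorphism bundles have no higher direct images.

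Pull the two bundles back to $\wt\sfX$ and $\sfR$. By Lemma~\ref{lem:basechange} and base change, the derived direct images on $\sfQ$ of their endomorphism bundles both equal the derived pullback $g^*\Lambda$. A direct image of a sheaf lives in degrees $\ge0$ and a pullback in degrees $\le0$. So $g^*\Lambda$ is a sheaf of algebras.

Each of the two bundles has two line bundle summands whose ratio is very ample over $\sfQ$, namely $\Oc(\sfE-h)=\Oc(\sfH-2h)$ and $\Oc(\zeta)$. For fibers of dimension at most one, such a pair generates the derived category locally over the base \cite[Lemma 3.2.2]{VdB}. Both bundles are thus tilting relative to $\sfQ$, and they give equivalences
\begin{equation*}
D^b(\wt\sfX)\simeq D^b(\sfQ,g^*\Lambda)\simeq D^b(\sfR);
\end{equation*}
see \cite[Theorem 7.6]{HV}. These are linear over $\sfQ$ and match the summands.
\end{proof}

Let $\Cc$ be the Clifford algebra of $(\Fc,\hat q)$. Let $\Bc\subset D^b(\sfR)$ be the right orthogonal to the subcategories $\psi^*D^b(\sfB)\otimes\Oc(kh)$ with $0\le k<r$.

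\begin{lemma}\label{lem:nonflat}
These $r$ subcategories are semiorthogonal copies of $D^b(\sfB)$, and $\Bc\simeq\Dgr(\sfB,\Cc)$. If $\psi$ is flat, then $\Bc\simeq D^b(\sfB,\Cc_0)$.
\end{lemma}
\begin{proof}
The first assertion follows from the resolution $\Oc(-2h)\to\Oc$ of $\Oc_\sfR$ on $\PP_\sfB(\Fc)$. The last one is Kuznetsov's theorem for flat quadric fibrations over a smooth base \cite[Theorem 4.2]{Ku1}.

In general, let $\sfR'\subset\PP_\sfB(\Fc\oplus\Oc e)$ be defined by $\hat q\perp\langle-1\rangle$. It is a flat quadric fibration, and it is the double cover of $\PP_\sfB(\Fc)$ branched along $\sfR$. For a double cover of a variety with a rectangular Lefschetz decomposition, the $\ZZ/2$-equivariant residual category of the cover is equivalent to the residual category of the branch divisor, which need not be smooth \cite[Theorem 1.1]{KP1}. We apply this to the projective bundle decomposition of $\PP_\sfB(\Fc)$, of length $n\ge2$. It gives $\Bc\simeq(\Bc')^{\ZZ/2}$, where $\Bc'$ is the Clifford component of $\sfR'$.

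The map $v\mapsto ve$ identifies $\Cc$ with the even Clifford algebra of $\sfR'$, so $\Bc'$ is the derived category of ungraded $\Cc$-modules. The kernel of Kuznetsov's equivalence is defined by Clifford multiplication, so it is equivariant for the covering involution $e\mapsto-e$. This involution acts on $\Cc_i$ by $(-1)^i$. Equivariant modules are therefore graded modules.
\end{proof}

\begin{theorem}[Theorem~\ref{intro:clifford}]\label{thm:clifford}
If $\sfX$ has smooth hull and $x\in\sfX$ is a double point, then $\tKu_{\{x\}}(\sfX)\simeq\Dgr(\sfB,\Cc)$. For every one-nodal $\sfX$, one has $\tKu(\sfX)\simeq D^b(\sfB,\Cc_0)$.
\end{theorem}
\begin{proof}
We claim that \eqref{eq:collection} generates the same subcategory as the bundles
\begin{equation}\label{eq:bundles}
\Oc(kh-\sfE),\quad\Oc(kh),\quad\Uc^\vee(kh-\sfE)\qquad(0\le k<r).
\end{equation}
Both subcategories contain the sheaves $\Oc_\sfE(kh)$ with $0\le k<r$. If $F$ is a bundle pulled back from $\sfX$, the cone of $F(-(j+1)\sfE)\to F(-j\sfE)$ is a sum of copies of $\Oc_\sfE(jh)$. Modulo these sheaves, the first two bundles in \eqref{eq:bundles} thus become isomorphic to $\Oc(k\sfH)$, and the third to $\Uc^\vee(k\sfH)$. This proves the claim.

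The bundles $\Oc,\Vc^\vee,\Oc(\zeta)$ form a full exceptional collection on $\sfB$. So $\Bc$ is the orthogonal to the exceptional collection
\begin{equation*}
\Oc(kh),\quad\Vc^\vee(kh),\quad\Oc(\zeta+kh)\qquad(0\le k<r).
\end{equation*}
Write this collection as $\langle\Ec',\Lc\rangle$, where $\Lc=\Oc(\zeta+(r-1)h)$ is its last member. Then $\Lc\otimes\omega_\sfR=\Oc(\zeta-h)$. By Proposition~\ref{prop:tilting}, the functor $\Phi$ sends \eqref{eq:bundles} to $\langle\Lc\otimes\omega_\sfR,\Ec'\rangle$. By Serre duality,
\begin{equation*}
D^b(\sfR)=\langle\Bc,\Ec',\Lc\rangle=\langle\Lc\otimes\omega_\sfR,\Bc,\Ec'\rangle .
\end{equation*}
Hence $\Phi(\tKu_{\{x\}}(\sfX))$ is the left mutation of $\Bc$ through $\Lc\otimes\omega_\sfR$, which is equivalent to $\Bc$. Lemma~\ref{lem:nonflat} gives the first assertion.

Let $\sfX$ be one-nodal. Its hull is smooth by Lemma~\ref{lem:hull}. Since $\wt\sfX$ is smooth, $\Phi$ shows that every object of $D^b(\sfR)$ is perfect, so $\sfR$ is smooth. Suppose that $\hat q$ vanished on a fiber of $\Fc$. Its two partial derivatives along $\sfB$ would have a common zero in that $\PP^{n-1}$, and this would be a singular point of $\sfR$. Therefore $\psi$ is flat.
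\end{proof}

\section{Du Val resolutions}\label{sec:duval}

This section is independent of GM varieties. The categories $\Tc$ and $\Tc'$ satisfy \eqref{eq:standing}.

\begin{definition}
Let $\pi_*:\Dc\to\Tc$ be a categorical resolution with kernel $\Kc$. Put $\sigma=\Se[-2]$, where $\Se$ is the Serre functor of $\Dc$. The resolution is \emph{Du Val} if $\pi_*$ is a Verdier localization and $\Kc$ has a bounded t-structure whose heart $\Hc$ is finite and satisfies $\sigma\Hc=\Hc$.
\end{definition}

\subsection{Canonical lifts}
Fix a Du Val resolution. Serre duality reads
\begin{equation}\label{eq:serre}
\Hom^i(F,G)^\vee\simeq\Hom^{2-i}(G,\sigma F).
\end{equation}
In particular, $\Hom^i(\Hc,\Hc)=0$ unless $0\le i\le2$. Since $\sigma\Kc=\Kc$, the subcategory $\pi^*\Tc^\perf$ is orthogonal to $\Kc$ on both sides. As $\pi_*$ is a localization, this gives the crepancy property
\begin{equation}\label{eq:crepant}
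\RHom(F,\pi^*P)\simeq\RHom(\pi_*F,P)\qquad(F\in\Dc,\ P\in\Tc^\perf).
\end{equation}
It also shows that morphisms to and from objects of $\Kc$ are unchanged in the quotient $\Qc=\Dc/\pi^*\Tc^\perf$. Define
\begin{equation*}
\Mc=\{F\in\Dc:\Hom^i(F,\Hc)=0\text{ for }i\ne0\}=\{F\in\Dc:\Hom^i(\Hc,F)=0\text{ for }i\ne2\}.
\end{equation*}
This subcategory contains $\pi^*\Tc^\perf$ and satisfies $\sigma\Mc=\Mc$. Let $\Theta(F,G)$ be the fiber of $\RHom(F,G)\to\RHom(\pi_*F,\pi_*G)$.

\begin{lemma}\label{lem:lift}
Every object of $\Tc$ is the image of an object of $\Mc$. For $F,G\in\Mc$, the cohomology of $\Theta(F,G)$ lies in degrees $\ge2$. In particular, $\pi_*$ is bijective on $\Hom^i(F,G)$ for $i\le0$, and lifts to $\Mc$ are unique up to isomorphism.
\end{lemma}
\begin{proof}
Say that $F\in\Dc$ has range in $[a,b]$ if $\Hom^i(F,\Hc)=0$ for $i\notin[a,b]$. Every object has finite range, because $\Dc$ is proper and $\Hc$ has finitely many simple objects. If $F$ has range in $[a,b]$, the functor $\Hom^a(F,-)$ on the finite category $\Hc$ is left exact, so it is represented by some $H\in\Hc$. Complete the universal morphism to a triangle
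\begin{equation}\label{eq:step}
F'\to F\to H[a].
\end{equation}
For $H'\in\Hc$, the map $\Hom^j(H,H')\to\Hom^{a+j}(F,H')$ is bijective for $j=0$. It is injective for $j=1$: if the universal morphism lifts to an extension of $H$ by $H'$, universality splits that extension. Its source vanishes for $j>2$. Hence $F'$ has range in $[a+1,\max(b,a+1)]$, and $\pi_*F'\simeq\pi_*F$. By \eqref{eq:serre}, the dual construction replaces $F$ by an object with range in $[\min(a,b-1),b-1]$. Starting from $a\le0\le b$, finitely many such steps lead to an object of $\Mc$.

The group $\Hom^i(\pi_*F,\pi_*G)$ is the filtered colimit of $\Hom^i(F',G)$ over the triangles $F'\to F\to K$ with $K\in\Kc$. If $F\in\Mc$, then $\Hom(F,\Kc^{\ge1})=0$, so the triangles with $K\in\Kc^{\le0}$ are cofinal. If $G\in\Mc$, then $\Hom^i(\Kc^{\le0},G)=0$ for $i\le1$. So $\pi_*$ is bijective on $\Hom^i(F,G)$ for $i\le0$ and injective for $i=1$.
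\end{proof}

\begin{lemma}\label{lem:square}
For all $F,G\in\Dc$, the square
\begin{equation*}
\begin{array}{ccc}
\RHom_\Dc(F,G)&\longrightarrow&\RHom_\Qc(F,G)\\
\downarrow&&\downarrow\\
\RHom_\Tc(\pi_*F,\pi_*G)&\longrightarrow&\RHom_{\Tc^\sg}(\pi_*F,\pi_*G)
\end{array}
\end{equation*}
is homotopy cartesian, and $\RHom_\Qc(F,G)^\vee\simeq\Theta(G,\sigma F)[2]$. If $F,G\in\Mc$, the right vertical map identifies $\RHom_\Qc(F,G)$ with $\tau^{\le0}\RHom_{\Tc^\sg}(\pi_*F,\pi_*G)$.
\end{lemma}
\begin{proof}
By Drinfeld's description of dg quotients \cite{Dr}, the fiber of the top row is the composition map with source
\begin{equation*}
I=\RHom(\pi^*-,G)\otimes^{\mathbf L}_{\Tc^\perf}\RHom(F,\pi^*-).
\end{equation*}
The fiber of the bottom row is given by the same formula in $\Tc$. Adjunction and \eqref{eq:crepant} identify the two fibers, so the square is cartesian.

By Serre duality, $I^\vee$ is the complex of morphisms of $\Tc^\perf$-modules from $\RHom(\pi^*-,G)$ to $\RHom(\pi^*-,\Se F)$. By adjunction and \eqref{eq:standing}, this is $\RHom(\pi_*G,\pi_*\Se F)$. The dual of $I\to\RHom(F,G)$ is then the map induced by $\pi_*$ on $\RHom(G,\Se F)$, whose fiber is $\Theta(G,\sigma F)[2]$. This proves the duality formula.

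Let $F,G\in\Mc$. That formula and Lemma~\ref{lem:lift} show that $\RHom_\Qc(F,G)$ lives in degrees $\le0$. The fiber of the right vertical map is $\Theta(F,G)$, which lives in degrees $\ge2$. So this map is an isomorphism on cohomology in degrees $\le0$.
\end{proof}

\begin{lemma}\label{lem:generate}
The smallest thick subcategory $\Dc_1\subset\Dc$ containing $\Mc$ is $\Dc$.
\end{lemma}
\begin{proof}
Let $S\in\Hc$ be simple, and suppose that there is a nonzero $u:F\to S$ with $F\in\Mc$. We claim that $S\in\Dc_1$. Since $\pi^*\Tc^\perf\subset\Mc$, we may work in $\Qc$. By \eqref{eq:serre} there is a nonzero $v:S\to\sigma F[2]$, and $vu=0$ in $\Qc$ by Lemma~\ref{lem:square}. So $v$ factors through the cone $C$ of $u$. Let $N$ be the fiber of $C\to\sigma F[2]$.

Let $H\in\Hc$. A nonzero map $S\to H$ is injective and $\Hom(F,-)$ is exact on $\Hc$, so $\Hom(S,H)\to\Hom(F,H)$ is injective. Hence $C$ has range in $[1,2]$, and $\Hom^2(C,H)=\Hom^2(S,H)$. Dually, composition with $v$ is injective on $\Hom(\sigma^{-1}H,S)$. By \eqref{eq:serre}, this says that $\Hom^2(\sigma F[2],H)\to\Hom^2(C,H)$ is surjective. Thus $N\in\Mc[1]$. The object $S$ is built from $F$, $N$ and $\sigma F[2]$, which proves the claim.

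Let $\Kc_0$ be generated by the simple objects that receive no nonzero map from $\Mc$. By \eqref{eq:serre}, it is orthogonal to $\Dc_1$ on both sides. By Lemma~\ref{lem:lift}, the category $\Dc$ is generated by $\Mc$ and $\Kc$, so $\Dc=\Dc_1\oplus\Kc_0$. Hence $\Kc_0$ is smooth and proper, and so it is saturated \cite{BV}. Regard objects of $\Hc$ as finite-dimensional modules. The functor sending $K\in\Kc_0$ to the vector space underlying its zeroth cohomology object is then $\Hom(N_0,-)$ for some $N_0\in\Kc_0$. This object lies in $\Mc\subset\Dc_1$. So $N_0=0$, and therefore $\Kc_0=0$.
\end{proof}

\subsection{Uniqueness}
Let $\tau^{\le0}\Tc^\sg$ be the dg category obtained by truncating all morphism complexes of $\Tc^\sg$. Consider the homotopy fiber product of dg categories
\begin{equation*}
\Tc^+=\Tc\times_{\Tc^\sg}\tau^{\le0}\Tc^\sg .
\end{equation*}
The functor $\tau^{\le0}\Tc^\sg\to\Tc^\sg$ is an equivalence on $H^0$. So $\Tc^+$ has the same isomorphism classes of objects as $\Tc$, and its morphism complexes are the corresponding homotopy fiber products.

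\begin{theorem}\label{thm:unique}
Every Du Val resolution $\Dc$ of $\Tc$ is equivalent to $\Perf(\Tc^+)$, compatibly with the functors to $\Tc$. In particular, any two Du Val resolutions of $\Tc$ are equivalent over $\Tc$.
\end{theorem}
\begin{proof}
View $\Mc$ as a full dg subcategory of $\Dc$, and let $\overline\Mc\subset\Qc$ be the full dg subcategory with the same objects. By Lemma~\ref{lem:square}, the functor $\tau^{\le0}\overline\Mc\to\overline\Mc$ is a quasi-equivalence. So $\overline\Mc\to\Tc^\sg$ factors through $\tau^{\le0}\Tc^\sg$. Together with $\pi_*$, this defines a functor $\Mc\to\Tc^+$. It is fully faithful by Lemma~\ref{lem:square} and essentially surjective by Lemma~\ref{lem:lift}. Finally, $\Dc\simeq\Perf(\Mc)$ by Lemma~\ref{lem:generate}.
\end{proof}

\begin{proposition}\label{prop:finite}
Suppose that $\Tc$ has a Du Val resolution. Then $\Tc^\sg$ has finite-dimensional morphism spaces. It contains an object $T$ such that every object is a summand of some $T^{\oplus k}$, and $\Hc$ is the category of finite-dimensional modules over $\End_{\Tc^\sg}(T)$.
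\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:lift} and~\ref{lem:square}, the functor $\overline\Mc\to\Tc^\sg$ is an equivalence of additive categories, and the duality formula shows that the morphism spaces are finite-dimensional. Since $\Dc$ has a classical generator, Lemma~\ref{lem:generate} gives a generator $N\in\Mc$. For every $F\in\Mc$, both $N$ and $N\oplus F$ are silting objects of $\Qc$: they generate it and have no self-extensions of positive degree. Nested silting subcategories coincide \cite[Theorem 2.18]{AI}, so $F$ is a summand of some $N^{\oplus k}$ in $\Qc$. Take $T=\pi_*N$.

The functor $\Hom(N,-)$ is exact and faithful on $\Hc$, so it is represented by a projective generator $H$. As in \eqref{eq:step}, the fiber of $N\to H$ lies in $\Mc[1]$. Lemma~\ref{lem:square} then gives $\End(H)=\Hom(N,H)=\End_\Qc(N)=\End_{\Tc^\sg}(T)$.
\end{proof}

\subsection{Composition with a partial resolution}

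\begin{proposition}\label{prop:compose}
Let $\pi_*:\Dc\to\Tc'$ be a Du Val resolution. Let $f_*:\Tc'\to\Tc$ be a Verdier localization with a left adjoint $f^*:\Tc^\perf\to(\Tc')^\perf$ whose unit is invertible. Suppose that $\ker f_*$ has a bounded t-structure with finite heart $\Hc''$. Suppose also that there is a permutation $K\mapsto K^+$ of the simple objects of $\Hc''$ such that $\RHom(K,-)^\vee\simeq\RHom(-,K^+[2])$ on $(\Tc')^\perf$. Then $f_*\pi_*:\Dc\to\Tc$ is a Du Val resolution.
\end{proposition}
\begin{proof}
The composite is a categorical resolution and a Verdier localization, so only its kernel has to be examined. Let $\Hc'$ and $\Mc'$ be the heart and the category of lifts of $\pi_*$. By Lemma~\ref{lem:lift}, each simple $K\in\Hc''$ has a unique lift $\wt K\in\Mc'[1]$.

Consider the finite set formed by these lifts and the simple objects of $\Hc'$. It generates $\ker(f_*\pi_*)$. Morphisms between $\Mc'[1]$ and $\Hc'$, in either direction, lie in degree one. Morphisms of degree $\le0$ between lifts are computed in $\Tc'$, by Lemma~\ref{lem:lift}. So the members of the set have no morphisms of negative degree, and their only morphisms of degree zero are scalar endomorphisms. Such a set consists of the simple objects of the heart $\Hc$ of a bounded t-structure, and all objects of $\Hc$ have finite length \cite{AN}. The functor $\pi_*:\Hc\to\Hc''$ is exact with kernel $\Hc'$.

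Next we show that $\sigma\Hc=\Hc$. For $P\in(\Tc')^\perf$, Serre duality and \eqref{eq:crepant} give
\begin{equation*}
\RHom(P,\pi_*\Se\wt K)\simeq\RHom(\wt K,\pi^*P)^\vee\simeq\RHom(K,P)^\vee\simeq\RHom(P,K^+[2]).
\end{equation*}
By \eqref{eq:standing}, we get $\pi_*\sigma\wt K\simeq K^+$. As $\sigma\wt K\in\Mc'[1]$, it is the lift of $K^+$. So $\sigma$ permutes the simple objects of $\Hc$.

It remains to prove that $\Hc$ is finite. It has finitely many simple objects and finite-dimensional $\Hom$ and $\operatorname{Ext}^1$ spaces. By Gabriel's criterion \cite[8.2]{Ga}, it is enough to bound the Loewy lengths of its objects. Let $\ell'$ and $\ell''$ be such bounds for $\Hc'$ and $\Hc''$.

Suppose that $H\in\Hc$ has no nonzero subobject in $\Hc'$. Let $H_1\subset H$ be the smallest subobject with $H/H_1\in\Hc'$. Then $H_1$ has no nonzero subobject or quotient in $\Hc'$, so $H_1\in\Mc'[1]$ by \eqref{eq:serre}. Lemma~\ref{lem:lift} gives $\Hom(\wt K,H_1)=\Hom(K,\pi_*H)$ for every simple $K$. Hence $\pi_*$ maps the socle of $H$ onto the socle of $\pi_*H$.

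Now start from any $H\in\Hc$. Divide it by its largest subobject in $\Hc'$, and then by the socle of the quotient. This lowers the Loewy length of $\pi_*H$ by one, unless $\pi_*H=0$. After $\ell''$ rounds we reach an object of $\Hc'$. So $H$ has Loewy length at most $\ell''(\ell'+1)+\ell'$.
\end{proof}

\section{The twisted \texorpdfstring{$K3$}{K3} surface}\label{sec:k3}

In the first subsection the hull is smooth, and $x$ is a singular point for which $\Delta_x$ is a simple sextic. We omit $x$ from the notation.

\subsection{Resolving the Clifford algebra}
Let $\overline\sfS\to\sfB$ be the double cover branched along $\Delta$, with smooth locus $\sfS^\circ$ and minimal resolution $\sfS$. Let $\nu:\mathscr S\to\overline\sfS$ be its canonical stack. Near a singular point $\CC^2/G$, with $G\subset\mathrm{SL}_2$, this is the stack $[\CC^2/G]$. Let $\Gamma$ be the trivial group if $n$ is even, and the group generated by the covering involution $\iota$ if $n$ is odd. It acts on $\mathscr S$, and we put $\mathscr Y=[\mathscr S/\Gamma]$.

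\begin{lemma}\label{lem:orbifold}
There is an Azumaya algebra $\wt\Ac$ on $\mathscr Y$, with Brauer class $\alpha$, such that $D^b(\mathscr Y,\alpha)$ is a Du Val resolution of $\Dgr(\sfB,\Cc)$. Its Serre functor satisfies $\Se^2\simeq[4]$.
\end{lemma}
\begin{proof}
Let $\Ac$ be the full Clifford algebra of $\hat q$ if $n$ is odd, and of $\hat q\perp\langle1\rangle$ if $n$ is even. In both cases the form has odd rank. Its volume element is central, with square proportional to the discriminant, so $\Ac$ is a sheaf of algebras on $\overline\sfS$. It is reflexive, being locally free over $\sfB$. Away from the singular points of $\Delta$, the form is locally the sum of a nondegenerate form of even rank and a form of rank one. So $\Ac$ is Azumaya on $\sfS^\circ$; compare \cite[Section 3]{Ku1}.

If $n$ is even, the extra generator of $\Ac$ is an involution anticommuting with $\Fc$, so $\Ac$-modules are graded $\Cc$-modules. If $n$ is odd, the parity automorphism of $\Ac=\Cc$ induces $\iota$ on $\overline\sfS$. In both cases, graded $\Cc$-modules are $\Gamma$-equivariant $\Ac$-modules on $\overline\sfS$.

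Let $\wt\Ac$ be the reflexive extension of $\Ac|_{\sfS^\circ}$ to $\mathscr S$. It is $\Gamma$-equivariant, and locally free because $\mathscr S$ is smooth of dimension two. The map $\wt\Ac\otimes\wt\Ac^{\mathrm{op}}\to\sEnd(\wt\Ac)$ is an isomorphism in codimension one, hence everywhere. So $\wt\Ac$ is an Azumaya algebra on $\mathscr Y$. The category $D^b(\mathscr Y,\alpha)$ is smooth and proper, with $\sigma=-\otimes\omega_{\mathscr Y}$. Since $\omega_{\mathscr S}$ is trivial, $\omega_{\mathscr Y}$ is given by a character of $\Gamma$.

By reflexivity, $\nu_*\wt\Ac=\Ac$. The functor $\nu_*$ from equivariant $\wt\Ac$-modules to equivariant $\Ac$-modules is exact. On bounded above complexes it has the left adjoint $-\otimes^{\mathbf L}_\Ac\wt\Ac$, and the unit is invertible, as one sees locally on free modules. An object of $\Dgr(\sfB,\Cc)^\perf$ has bounded extensions with every simple module. It is therefore locally of finite projective dimension, and its pullback is bounded. Thus $\nu_*$ is a categorical resolution. By exactness, Lemma~\ref{lem:localization} applies, and the standard t-structure restricts to the kernel. The heart consists of the modules killed by $\nu_*$, and it is preserved by $\sigma$.

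These modules are supported over the singular points of $\overline\sfS$. At such a point, write the completion of $\mathscr Y$ as the quotient of $\operatorname{Spec}\CC[[u,v]]$ by a finite group $G'\supset G$, with $G'/G=\Gamma$. Let $\Lambda$ be the skew group algebra of $G'$ over the completion of $\wt\Ac$, and let $e=|G|^{-1}\sum_{\gamma\in G}\gamma$. The modules killed by $\nu_*$ are the $\Lambda/\Lambda e\Lambda$-modules. This algebra is finite over $\CC[[u,v]]^{G'}$, and it is supported at the origin because $G$ acts freely elsewhere. So it is finite-dimensional.
\end{proof}

\begin{lemma}\label{lem:mckay}
If $n$ is even, $\alpha|_{\sfS^\circ}$ extends to a class $\alpha\in\operatorname{Br}(\sfS)$, and $D^b(\mathscr S,\alpha)\simeq D^b(\sfS,\alpha)$.
\end{lemma}
\begin{proof}
By the Kummer sequence, $\alpha|_{\sfS^\circ}$ comes from $H^2(\sfS^\circ,\QQ/\ZZ)$. The link $S^3/G$ of a singular point has $H_2(S^3/G,\ZZ)=0$, so $H^2(S^3/G,\QQ/\ZZ)=0$. By Mayer--Vietoris, the class extends to $H^2(\overline\sfS,\QQ/\ZZ)$. Its image in $H^2(\overline\sfS,\mathbb G_m)$ is torsion, so by Gabber's theorem \cite{dJ} it is the class of an Azumaya algebra $\Ac'$ on $\overline\sfS$. A Morita bimodule between $\Ac$ and $\Ac'$ on $\sfS^\circ$ extends reflexively to a vector bundle on $\mathscr S$. This extension is a Morita bimodule between $\wt\Ac$ and $\nu^*\Ac'$, since that condition can be checked in codimension one.

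The McKay correspondence $D^b(\mathscr S)\simeq D^b(\sfS)$ is given by a kernel on $\mathscr S\times_{\overline\sfS}\sfS$ \cite{KV,CT}. This functor and its adjoint therefore act on modules over the pullbacks of $\Ac'$, compatibly with forgetting the module structure. The unit and the counit are invertible, because they are so after forgetting it.
\end{proof}

\begin{proposition}\label{prop:exists}
The category $D^b(\mathscr Y,\alpha)$ is a Du Val resolution of $\Ku(\sfX)$.
\end{proposition}
\begin{proof}
The point $x$ is a double point by Lemma~\ref{lem:double}. By Theorem~\ref{thm:clifford} and Lemma~\ref{lem:orbifold}, the category $D^b(\mathscr Y,\alpha)$ is a Du Val resolution of $\tKu_{\{x\}}(\sfX)$. By Proposition~\ref{prop:kernel}, the functor $\varphi_*$ satisfies the hypotheses of Proposition~\ref{prop:compose}.
\end{proof}

\subsection{The main theorem}

\begin{lemma}\label{lem:nodal}
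Let $\sfX$ be a nodal GM variety, with any hull, and let $\Sigma$ be the set of its nodes. Then $\tKu_\Sigma(\sfX)$ is a Du Val resolution of $\Ku(\sfX)$.
\end{lemma}
\begin{proof}
The blowup is smooth, so $\tKu_\Sigma(\sfX)$ is smooth and proper. Apply Propositions~\ref{prop:kernel} and~\ref{prop:compose}, taking $\pi_*$ to be the identity.
\end{proof}

\begin{theorem}[Theorem~\ref{intro:main}]\label{thm:main}
Let $\sfX$ be a singular GM variety with only simple singularities, with smooth hull if $n=3$. Then $\Ku(\sfX)$ has a unique Du Val resolution $\tKu(\sfX)$, which for nodal $\sfX$ is the residual category of the blowup of all the nodes. For every singular point $x$, the curve $\Delta_x$ is a simple sextic. The category $\tKu(\sfX)$ is equivalent to $D^b(\sfS_x,\alpha_x)$ if $n$ is even, and to $D^b([\mathscr S_x/\iota],\alpha_x)$ if $n$ is odd.
\end{theorem}
\begin{proof}
The hull is smooth, by assumption or by Lemma~\ref{lem:hull}. So $\Delta_x$ is simple by Corollary~\ref{cor:simple}. Proposition~\ref{prop:exists} and Lemma~\ref{lem:mckay} give a Du Val resolution of the stated form for each $x$. In the nodal case, Lemma~\ref{lem:nodal} gives one more. By Theorem~\ref{thm:unique}, all Du Val resolutions of $\Ku(\sfX)$ are equivalent.
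\end{proof}

\begin{corollary}\label{cor:applications}
Let $\sfX$ and $\sfX'$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every equivalence $\Ku(\sfX)\simeq\Ku(\sfX')$ lifts to an equivalence $\tKu(\sfX)\simeq\tKu(\sfX')$.
\item If $n$ is even, then $D^b(\sfS_x,\alpha_x)\simeq D^b(\sfS_y,\alpha_y)$ for all singular points $x,y\in\sfX$.
\item If $n$ is even, then $\Ku(\sfX)$ is the quotient of $D^b(\sfS_x,\alpha_x)$ by spherical objects whose $\operatorname{Ext}^1$-graph is the disjoint union of the Dynkin diagrams of the singularities of $\sfX$.
\end{enumerate}
\end{corollary}
\begin{proof}
Parts (i) and (ii) follow from Theorems~\ref{thm:unique} and~\ref{thm:main}. For isolated Gorenstein singularities, the idempotent completion of the singularity category is
\begin{equation}\label{eq:mcm}
\bigoplus_{y}\underline{\operatorname{MCM}}\bigl(\widehat\Oc_{\sfX,y}\bigr),
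\end{equation}
the sum of the stable categories of maximal Cohen--Macaulay modules at the singular points \cite{Or2}. By Proposition~\ref{prop:finite}, the quiver of $\Hc$ is the Auslander--Reiten quiver of \eqref{eq:mcm}. For a simple singularity of even dimension, this is the doubled Dynkin diagram \cite[Chapters 10 and 12]{Yo}. It has no loops and $\Se\simeq[2]$, so the simple objects of $\Hc$ are spherical. This proves (iii).
\end{proof}

\section{Obstructions to a \texorpdfstring{$K3$}{K3} resolution}\label{sec:sharp}

In this section $\sfX$ is an arbitrary singular GM variety of dimension $3\le n\le6$.

\subsection{Singular hulls}
For $P\in\Ku(\sfX)^\perf$, let $\Se_\sfX P\in\Ku(\sfX)^\perf$ be the right mutation of $P\otimes\omega_\sfX[n]$ through $\Ec\otimes\omega_\sfX$. By Serre duality on $\sfX$,
\begin{equation}\label{eq:serreX}
\RHom(P,T)^\vee\simeq\RHom(T,\Se_\sfX P)\qquad(T\in\Ku(\sfX)).
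\end{equation}
In particular, $\Se_\sfX$ is the Serre functor of $\Ku(\sfX)^\perf$.

\begin{proposition}\label{prop:singularhull}
If the hull is singular, then $\Se_\sfX^2\not\simeq[4]$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:hull} there is a form $\omega=f_1\wedge f_2\in L^\perp$ of rank two. Complete it to a basis of $L^\perp$, and extend $q$ to $\wedge^2V$. Omitting $\omega$ from the equations of $\sfX$ defines a complete intersection $\sfX'$ of dimension $n+1$, in which $\sfX$ is the Cartier divisor $\omega=0$.

The map $(f_1,f_2):\Uc\to\Oc^{\oplus2}$ has determinant $\omega$. Together with its adjugate $\Oc(-\sfH)^{\oplus2}\to\Uc$, it is a matrix factorization of $\omega$ on $\sfX'$. The cokernel $\Nc$ of the adjugate is a nonzero sheaf on $\sfX$, and there are exact sequences
\begin{gather*}
0\to\Oc_{\sfX'}(-\sfH)^{\oplus2}\to\Uc_{\sfX'}\to\Nc\to0,\\
0\to\Nc\to\Oc_\sfX^{\oplus2}\to\Uc^\vee_\sfX\to\Nc(\sfH)\to0 .
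\end{gather*}
By the Koszul argument of Section~\ref{sec:partial}, the $r+1$ pairs $\Oc(j\sfH),\Uc^\vee(j\sfH)$ with $-1\le j<r$ are exceptional on $\sfX'$. Since $\Uc=\Uc^\vee(-\sfH)$, the first sequence shows that $\Nc\in\Ku(\sfX)$. Twists of the second one give a morphism $\Nc(r\sfH)\to\Nc[2r]$ with cone in $\Ec$. As $\omega_\sfX=\Oc(-r\sfH)$, for every $P\in\Ku(\sfX)^\perf$ we obtain
\begin{equation*}
\RHom(P,\Nc)^\vee\simeq\RHom(\Nc(r\sfH),P)[n]\simeq\RHom(\Nc,P)[4-n].
\end{equation*}
Applying this to $\Se_\sfX P$ and using \eqref{eq:serreX} gives
\begin{equation*}
\RHom(\Se_\sfX P,\Nc)^\vee\simeq\RHom(P,\Nc)^\vee[4-n].
\end{equation*}
By \eqref{eq:standing}, we can choose $P$ for which the bounded complex $C=\RHom(P,\Nc)^\vee$ is nonzero. If $\Se_\sfX^2\simeq[4]$, then $C[4]\simeq C[8-2n]$. This is impossible for $n\ge3$.
\end{proof}

\subsection{A Hodge-theoretic obstruction}
We normalize Hochschild homology so that $\HH_i(\sfY)=\bigoplus_{p-q=i}H^{p,q}(\sfY)$ for a smooth projective $\sfY$.

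\begin{proposition}\label{prop:obstruction}
Let $\Dc$ be an admissible subcategory of $D^b(\sfY)$, where $\sfY$ is smooth and projective, and suppose that $\Se_\Dc\simeq[2]$. If $\Ku(\sfX)^\perf$ embeds fully faithfully in $\Dc$, then $\sfX$ is not negligible.
\end{proposition}
\begin{proof}
Let $\Psi:\Perf(\sfX)\to\Ku(\sfX)^\perf\to\Dc\to D^b(\sfY)$ be the projection followed by the embeddings. We first show that $\Psi$ is nonzero on $\HH_{-2}$. The isomorphism $\Se_\Dc\simeq[2]$ defines a linear form on $\HH_{-2}(\Dc)$. Its composite with the natural map $\Hom^2(F,F)\to\HH_{-2}(\Dc)$ is the Serre trace, which is nonzero if $F\ne0$. Since $\sfX$ is singular, $\Ku(\sfX)\ne0$, and by \eqref{eq:standing} we may take $F$ in $\Ku(\sfX)^\perf$. The natural map then factors through $\HH_{-2}(\Perf\sfX)$. Finally, $\HH_{-2}(\Dc)$ is a direct summand of $\HH_{-2}(\sfY)$.

The functor $\Psi$ has a kernel in $D^b(\sfX\times\sfY)$ \cite[Theorem 1.1.3]{BNP}. By additivity, its action on Hochschild homology depends only on the class of the kernel in $G_0(\sfX\times\sfY)$, and it depends linearly on that class. Let $f:\sfX_0\to\sfX$ be a projective resolution of singularities. The map $G_0(\sfX_0\times\sfY)_\QQ\to G_0(\sfX\times\sfY)_\QQ$ is surjective, because every subvariety of $\sfX\times\sfY$ is the generically finite image of a subvariety of $\sfX_0\times\sfY$. A kernel pushed forward from $\sfX_0\times\sfY$ defines a functor which factors through $f^*$. Hence $f^*:\HH_{-2}(\Perf\sfX)\to\HH_{-2}(\sfX_0)$ is nonzero.

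Extend $f$ to a smooth projective hypercovering $\sfX_\bullet\to\sfX$. The image of $f^*$ is killed by the difference of the two pullbacks to $\sfX_1$. The Hochschild--Kostant--Rosenberg isomorphism commutes with pullbacks. So for some $k$, the kernel of $H^k(\sfX_0)\to H^k(\sfX_1)$ contains a nonzero class of type $(p,p+2)$. This kernel is $\operatorname{gr}^W_kH^k(\sfX)$ \cite[Section 8.2]{De}.
\end{proof}

\subsection{The classification}

\begin{theorem}[Theorem~\ref{intro:sharp}]\label{thm:sharp}
For a singular GM variety $\sfX$ of dimension $3\le n\le6$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The hull is smooth and all singularities of $\sfX$ are simple.
\item The hull is smooth and $\Delta_x$ is a simple sextic for some singular point $x$.
\item The category $\Ku(\sfX)$ has a Du Val resolution with $\Se^2\simeq[4]$.
\end{enumerate}
If $n\ge4$, the condition on the hull can be omitted from \textup{(i)}. If $n$ is even, these conditions are also equivalent to the following.
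\begin{enumerate}[label=\textup{(\roman*)},start=4]
\item The category $\Ku(\sfX)$ has a categorical resolution $D^b(\sfS',\alpha')$, where $(\sfS',\alpha')$ is a twisted projective $K3$ surface.
\end{enumerate}
\end{theorem}
\begin{proof}
The remark on the hull is Lemma~\ref{lem:hull}. Condition (i) implies (ii) by Corollary~\ref{cor:simple}. Condition (ii) implies (iii) by Proposition~\ref{prop:exists} and Lemma~\ref{lem:orbifold}. For even $n$ it also implies (iv), by Lemma~\ref{lem:mckay}.

Assume (iii). By \eqref{eq:crepant} and \eqref{eq:serreX}, we have
\begin{equation*}
\RHom(F,\pi^*\Se_\sfX P)\simeq\RHom(P,\pi_*F)^\vee\simeq\RHom(F,\Se\pi^*P)
\end{equation*}
for all $F$ in the resolution. So $\pi^*\Se_\sfX\simeq\Se\pi^*$, and $\Se_\sfX^2\simeq[4]$. By Proposition~\ref{prop:singularhull} the hull is smooth, so $\sfX$ has hypersurface singularities. By Proposition~\ref{prop:finite}, the idempotent completion of the singularity category of $\sfX$ is a Krull--Schmidt category with finitely many indecomposable objects. The skyscraper sheaves of the singular points are nonzero in it. Two of them have no nonzero common summand, since such a summand would vanish locally on $\sfX$. Hence the singularities are isolated. By \eqref{eq:mcm}, each completed local ring has finitely many indecomposable maximal Cohen--Macaulay modules. A hypersurface singularity with this property is simple \cite{BGS}. This proves (i).

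Assume (iv). The full subcategory $\Ku(\sfX)^\perf\subset D^b(\sfS',\alpha')$ has Serre functor $[2]$, so the hull is smooth by Proposition~\ref{prop:singularhull}. The category $D^b(\sfS',\alpha')$ is admissible in the derived category of a Severi--Brauer variety over $\sfS'$ \cite{Be}. By Proposition~\ref{prop:obstruction}, the variety $\sfX$ is not negligible. Proposition~\ref{prop:hodge} gives (ii).
\end{proof}

\end{document}
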